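\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\CS{{\mathcal S}}
\newcommand\CP{{\mathcal P}}
\newcommand\MM{{\mathscr{M}_{\rho,m}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\supp{\operatorname{supp}}
\newcommand\diam{\operatorname{diam}}
\newcommand\avg[2]{\langle #1\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of Beltran's weighted inequality]{A short proof of Beltran's weighted inequality for pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Beltran's theorem that pseudodifferential operators with symbols in $S^m_{\rho,\delta}$ are controlled, for arbitrary weights, by fractional maximal functions over approach regions. The proof rests on an unweighted local $L^2$ estimate and a stopping time. It uses no symbolic calculus, subdyadic decomposition or Cotlar--Stein lemma. It also lowers the number of auxiliary Hardy--Littlewood maximal operators from seven to three.
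\end{abstract}
\maketitle

\section{Introduction}

Let $m\in\R$ and $0\le\delta,\rho\le1$. A smooth function $a$ on $\R^d\times\R^d$ lies in the Hörmander class $S^m_{\rho,\delta}$ if
\begin{equation}\label{symbol}
|\partial_x^\nu\partial_\xi^\sigma a(x,\xi)|\le C_{\nu,\sigma}(1+|\xi|)^{m-\rho|\sigma|+\delta|\nu|}
\end{equation}
for all $\nu$ and $\sigma$. It acts on Schwartz functions $f\in\CS$ through the pseudodifferential operator
$$
T_af(x)=\int_{\R^d}e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi,
\qquad \widehat f(\xi)=\int_{\R^d}e^{-iy\cdot\xi}f(y)\,dy.
$$

The basic Lebesgue space bounds for these operators include those of Calderón and Vaillancourt \cite{CV} and Fefferman \cite{Fe}; for Muckenhoupt weights see \cite{CT,MRS}. Beltran \cite{Bel} found an inequality that holds for every weight and implies the sharp $L^p$ bounds. It involves the Hardy--Littlewood maximal operator $M$, its iterates $M^j$, and
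$$
\MM w(x):=\sup_{\substack{0<r<1\\ |y-x|\le r^\rho}}\frac{1}{|B(y,r)|^{1+2m/d}}\int_{B(y,r)}w .
$$
The purpose of this paper is to give a simpler proof of his theorem, which we obtain in the following stronger form.\footnote{Constants implicit in $\lesssim$ may depend on $d,m,\rho,\delta$, on the order of any derivative being estimated, and on finitely many of the $C_{\nu,\sigma}$. They never depend on the functions, the weights or the scale $k$.}

\begin{theorem}\label{MainThm}
Let $m\in\R$, $0\le\delta\le\rho\le1$, $\delta<1$ and $a\in S^m_{\rho,\delta}$. For all $f\in\CS$ and all non-negative $w\in L^1_{\mathrm{loc}}(\R^d)$,
\begin{equation}\label{main}
\int_{\R^d}|T_af|^2w\lesssim\int_{\R^d}|f|^2\,M\MM M^2w .
\end{equation}
\end{theorem}

In \cite[Theorem 1]{Bel} the weight on the right is $M^2\MM M^5w$. That statement follows from \eqref{main}, since $u\le Mu$ almost everywhere. At the order $m=-d(1-\rho)/2$ the same proof gives the next result, which was obtained with $M^8$ in \cite[Corollary 2]{Bel}.

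\begin{corollary}\label{M3}
If in addition $m=-d(1-\rho)/2$, then
$$
\int_{\R^d}|T_af|^2w\lesssim\int_{\R^d}|f|^2M^3w .
$$
\end{corollary}

For $\rho=1$ the corollary is a case of the inequality of Wilson and Pérez for Calderón--Zygmund operators, in which $M^3$ cannot be replaced by $M^2$; see \cite{Pe}.

Inequalities with arbitrary weights go back to Fefferman and Stein \cite{FS}. The direct predecessors of \cite{Bel} are the results on convolution operators of Bennett and Harrison \cite{BH}, Bennett \cite{Ben} and Beltran and Bennett \cite{BB}; Vergara \cite{Ve} has recently adapted the last of these to logarithmic scales. Later work on pseudodifferential operators includes the sparse bounds of Beltran and Cladek \cite{BC} and the sharp function estimates of Park and Tomita \cite{PT}, both with applications to Muckenhoupt weights. We know of no earlier proof of Beltran's theorem other than the original one.

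\textit{Structure of the paper.} Section \ref{sec:strategy} compares the argument with that of \cite{Bel} and gives the sources of its ingredients. Section \ref{sec:prelim} sets up the Littlewood--Paley inequalities. Section \ref{sec:main} deduces Theorem \ref{MainThm} and Corollary \ref{M3} from two unweighted estimates, which are proved in Sections \ref{sec:remainder} and \ref{sec:pieces}. The reverse Littlewood--Paley inequality is proved in Appendix \ref{app}, so that the argument depends on none of the cited papers.

\section{Proof strategy}\label{sec:strategy}

We keep the outer scheme of \cite{BH,Ben,BB,Bel}: separate the dyadic frequencies of $T_af$, estimate each piece, and reassemble the frequencies of $f$. In \cite{Bel} the first and last steps are quoted from \cite{BH,Wi07}, and most of the work goes into two further steps. A quantitative symbolic calculus is developed to commute the frequency projections with $T_a$. Each dyadic piece is then conjugated by a regularised weight, cut into subdyadic pieces in phase space, and estimated by the Cotlar--Stein lemma and two weighted Schur tests. Both of these steps can be removed.

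First, there is no need to commute anything. At frequency $2^k$ we mollify the symbol in $x$ at a scale comparable to $2^{-k}$, as in Bony's paradifferential calculus \cite{Bo}. The resulting operator has both its input and its output in an annulus of radius about $2^k$. Since $\delta<1$, Taylor's formula shows that all the errors add up to one smoothing operator.

Second, the weight need not enter the oscillatory estimate. By its definition, $\MM$ allows us to replace the averaged weight by its supremum over balls of radius $2^{-\rho k}$. It is therefore enough to bound the \emph{unweighted} $L^2$ norm of the $k$-th piece on one such ball. On one ball the symbol may be taken to have compact support in $x$, and then Plancherel's theorem suffices. The treatment of compactly supported symbols is classical \cite[Chapter VI, \S2]{St}, and localising in $x$ to avoid the Cotlar--Stein lemma goes back to Coifman and Meyer \cite{CM}; see also Hwang \cite{Hw}. The local estimate is a single-scale analogue of the pointwise square function bound for multipliers in \cite{BB}.

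The two weighted Littlewood--Paley inequalities that we use are variants of known results of Chang, Wilson and Wolff \cite{CWW}, Chanillo and Wheeden \cite{CW} and Wilson \cite{Wi08}, and the level-set proof of the forward one is standard. To prove both quickly we choose a kernel that is an average of dyadic martingale differences. Averaging over dyadic grids is also a familiar device; see \cite{GJ}, and \cite{Hy} for its use with band-limited functions. Our contribution is to combine these tools into a short proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Averages and kernels}

We write $A_ru(x)$ for the mean of $u$ over the open ball $B(x,r)$, and $\avg uQ$ for its mean over a cube $Q$. Since the usual versions of $M$ are comparable, we take $Mu(x)=\sup_{Q\ni x}\avg{|u|}Q$. A subscript on one of the kernels $\Psi,\Phi,\tau,\psi,\theta$ denotes dilation: $\Psi_t(x)=2^{td}\Psi(2^tx)$ for $t\in\R$, and so on.

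Let $\Psi(x):=(1+|x|^2)^{-2d}$. This kernel is radially decreasing and integrable, so $\Psi_t*u\lesssim Mu$ for $u\ge0$, uniformly in $t$. The triangle inequality and $\rho\le1$ give
\begin{equation}\label{Peetre}
\Psi_{\rho k}(x-y)\lesssim(1+2^k|y|)^{4d}\,\Psi_{\rho k}(x),\qquad k\ge0 .
\end{equation}
We also use the following form of the Cauchy--Schwarz inequality:
\begin{equation}\label{CS}
|K*g|^2\le\|K\|_1\,\big(|K|*|g|^2\big) .
\end{equation}

\subsection{Weighted Littlewood--Paley theory}

Let $\tau(x):=\prod_{i=1}^d(1-|x_i|)_+$ and $\psi:=\tau_1-\tau$. Then $\psi$ is supported in $[-1,1]^d$, and
$$
\widehat\tau(\xi)=\prod_{i=1}^d\frac{\sin^2(\xi_i/2)}{(\xi_i/2)^2},\qquad
\widehat\psi(\xi)=\widehat\tau(\xi/2)\Big(1-\prod_{i=1}^d\cos^2(\xi_i/4)\Big).
$$
Thus $\widehat\psi$ is smooth and non-negative, and it is positive for $0<|\xi|<4\pi$. By telescoping, $\sum_{k\ge0}\widehat{\psi_k}\le1$, and hence $\sum_{k\ge0}|\widehat{\psi_k}|^2\le1$.

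\begin{proposition}\label{forward}
Let $u_k,U\ge0$ be measurable, and suppose that $u_k(x)\le U(y)$ whenever $x-y\in\supp\psi_k$. Then, for $f\in L^2$,
$$
\sum_{k\ge0}\int_{\R^d}|\psi_k*f|^2u_k\le\int_{\R^d}|f|^2U .
$$
\end{proposition}

\begin{proof}
If $u_k(x)>\lambda$, then $\psi_k*f(x)=\psi_k*(f\one_{\{U>\lambda\}})(x)$. Plancherel's theorem therefore gives
$\sum_k\int_{\{u_k>\lambda\}}|\psi_k*f|^2\le\int_{\{U>\lambda\}}|f|^2$. Integrate over $\lambda>0$.
\end{proof}

From now on we fix the weight $w$ and consider only integers $k\ge d$, so that cubes of side $2^{-k}$ have diameter less than $1$. Set
$$
V:=M^2w,\qquad V_k:=\sup_{2^{-k}\le r<1}A_rV .
$$

\begin{proposition}\label{reverse}
For any finite family of bounded measurable functions $g_k$, $k\ge d$,
$$
\int_{\R^d}\Big|\sum_k\psi_k*g_k\Big|^2w\lesssim\sum_k\int_{\R^d}|g_k|^2V_k .
$$
\end{proposition}

This takes the place of the reverse inequality with weight $M^3w$ that is quoted in \cite{Bel}. Its proof is in Appendix \ref{app}.

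\section{Proof of Theorem \ref{MainThm}}\label{sec:main}

Fix $\Phi\in\CS$ with $\widehat\Phi=1$ on $\{|\xi|\le1\}$ and $\widehat\Phi=0$ on $\{|\xi|\ge2\}$. The function $p_k:=\widehat{\Phi_k}-\widehat{\Phi_{k-1}}$ is supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. Writing $*_x$ for convolution in $x$, define
$$
a_k(x,\xi):=p_k(\xi)\,(\Phi_{k-3}*_xa)(x,\xi)\quad(k\ge d),
\qquad a_0:=a-\sum_{k\ge d}a_k .
$$
By dominated convergence, $T_af=T_{a_0}f+\sum_{k\ge d}T_{a_k}f$ pointwise. We need two facts about these operators, neither of which involves a weight.

\begin{proposition}\label{remainder}
For $f\in\CS$ we have $|T_{a_0}f|\lesssim\Psi*|f|$.
\end{proposition}

\begin{proposition}\label{pieces}
For $f\in\CS$ and $k\ge d$ we can write $T_{a_k}f=\psi_k*g_k$, where $g_k$ is bounded and satisfies the pointwise estimate
\begin{equation}\label{localg}
A_{2^{-\rho k}}\big(|g_k|^2\big)\lesssim2^{2km}\,\Psi_{\rho k}*|\psi_k*f|^2 .
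\end{equation}
\end{proposition}

Granting these for now, introduce the lower semicontinuous functions
$$
U_k(z):=2^{2km}\sup_{|y-z|<2^{-\rho k}}V_k(y),\qquad
u_k:=\Psi_{\rho k}*U_k,\qquad U:=\sup_{k\ge d}u_k .
$$
We claim that
\begin{equation}\label{master}
\int_{\R^d}|T_af|^2w\lesssim\int_{\R^d}|f|^2U .
\end{equation}

By Fubini's theorem and \eqref{localg},
$$
\int|g_k|^2V_k=\int A_{2^{-\rho k}}\big(|g_k|^2V_k\big)
\le2^{-2km}\int A_{2^{-\rho k}}\big(|g_k|^2\big)\,U_k
\lesssim\int|\psi_k*f|^2u_k .
$$
By \eqref{Peetre}, $u_k(x)\lesssim u_k(y)\le U(y)$ whenever $x-y\in\supp\psi_k$. Hence Proposition \ref{reverse}, Fatou's lemma and Proposition \ref{forward} give
$$
\int\Big|\sum_{k\ge d}T_{a_k}f\Big|^2w
\lesssim\sum_{k\ge d}\int|g_k|^2V_k
\lesssim\sum_{k\ge d}\int|\psi_k*f|^2u_k
\lesssim\int|f|^2U .
$$
For the remaining term, Proposition \ref{remainder} and \eqref{CS} give $\int|T_{a_0}f|^2w\lesssim\int|f|^2\,(\Psi*w)$. Since $\Psi\lesssim A_{1/2}\Psi_{\rho d}$ and $A_{1/2}w\le V_d\lesssim U_d$, we have
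$$
\Psi*w\lesssim\Psi_{\rho d}*A_{1/2}w\lesssim u_d\le U .
$$
This proves \eqref{master}.

Suppose that $m\le0$. If $|y-z|<2^{-\rho k}$ and $2^{-k}\le r<1$, then $|y-z|\le r^\rho$ and $2^{2km}\le r^{-2m}$. Therefore $U_k\lesssim\MM V$ for every $k$. It follows that $U\lesssim M\MM V$, and \eqref{master} gives \eqref{main}.

If $m>0$, then \eqref{main} holds trivially, as does the inequality in \cite{Bel}. Indeed, unless $w=0$ almost everywhere, $V$ has a positive lower bound on every ball, and letting $r\to0$ shows that $\MM V\equiv\infty$. \qed

\begin{proof}[Proof of Corollary \ref{M3}]
Put $s=2^{-\rho k}\ge2^{-k}$, so that $2^{2km}=(2^{-k}/s)^d$. Let $x\in\R^d$, $|y-z|<s$ and $r\ge2^{-k}$. As $B(y,r)\subseteq B(x,r+s+|x-z|)$,
$$
2^{2km}A_rV(y)\lesssim\Big(\frac{2^{-k}}{s}\cdot\frac{r+s+|x-z|}{r}\Big)^dMV(x)
\le\Big(2+\frac{|x-z|}{s}\Big)^dMV(x).
$$
So $U_k(z)$ obeys the same bound. Since $(2+|\cdot|)^d\Psi$ is integrable, $u_k(x)\lesssim MV(x)$. Thus $U\lesssim M^3w$, and we apply \eqref{master}.
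\end{proof}

\section{The smoothing part: proof of Proposition \ref{remainder}}\label{sec:remainder}

Since $\widehat{\Phi_{d-1}}+\sum_{k\ge d}p_k=1$,
$$
a_0=\widehat{\Phi_{d-1}}\,a+\sum_{k\ge d}p_k\,(a-\Phi_{k-3}*_xa).
$$
The function $\Phi$ has integral $1$, and all its higher moments vanish. Taylor's formula in $x$ and \eqref{symbol} therefore give, for every $N\ge1$ and every $\sigma$,
$$
|\partial_\xi^\sigma(a-\Phi_{k-3}*_xa)(x,\xi)|\lesssim_N2^{-kN}(1+|\xi|)^{m+\delta N}.
$$
On the support of $p_k$ the right side is comparable to $(1+|\xi|)^{m-(1-\delta)N}$, and these supports have bounded overlap. As $\delta<1$, a large choice of $N$ yields $|\partial_\xi^\sigma a_0(x,\xi)|\lesssim(1+|\xi|)^{-d-1}$ for every $\sigma$. Hence $T_{a_0}$ has the kernel
$$
\int e^{i(x-y)\cdot\xi}a_0(x,\xi)\,d\xi
=\Psi(x-y)\int e^{i(x-y)\cdot\xi}(1-\Delta_\xi)^{2d}a_0(x,\xi)\,d\xi ,
$$
which is $O(\Psi(x-y))$. \qed

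\section{The dyadic pieces: proof of Proposition \ref{pieces}}\label{sec:pieces}

\subsection{The symbol class $S^0_{0,0}$ on the unit ball}

\begin{lemma}\label{local}
If $b\in S^0_{0,0}$ and $h\in\CS$, then
$$
\int_{B(0,1)}|T_bh|^2\lesssim\int_{\R^d}|h|^2\Psi .
$$
The constant depends only on $d$ and on bounds for finitely many derivatives of $b$.
\end{lemma}

\begin{proof}
Let $g:=(1+|x|^2)^{-d}h$, so that $\|g\|_2^2=\int|h|^2\Psi$ and $\widehat h=(1-\Delta)^d\widehat g$. Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $B(0,1)$. Integration by parts in $\xi$ gives $\chi\,T_bh=T_cg$, where
$$
c(x,\xi):=\chi(x)\,e^{-ix\cdot\xi}(1-\Delta_\xi)^d\big(e^{ix\cdot\xi}b(x,\xi)\big).
$$
This symbol is a finite linear combination of terms $\chi(x)x^\alpha\partial_\xi^\sigma b(x,\xi)$. It has bounded derivatives and fixed compact support in $x$, so its Fourier transform in $x$ satisfies $|\widehat c(\eta,\xi)|\lesssim(1+|\eta|)^{-d-1}$, uniformly in $\xi$. Now
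$$
T_cg(x)=(2\pi)^{-d}\int e^{ix\cdot\eta}\Big(\int e^{ix\cdot\xi}\,\widehat c(\eta,\xi)\,\widehat g(\xi)\,d\xi\Big)d\eta .
$$
By Plancherel's theorem the inner integral has norm $O((1+|\eta|)^{-d-1}\|g\|_2)$ in $L^2(dx)$. Minkowski's inequality then gives $\|T_cg\|_2\lesssim\|g\|_2$.
\end{proof}

\subsection{Rescaling and factorisation}

Put $s=2^{-\rho k}$. From \eqref{symbol} and $\delta\le\rho\le1$ we get
$|\partial_x^\nu\partial_\xi^\sigma a_k|\lesssim2^{km}s^{|\sigma|-|\nu|}$.
So $b(x,\xi):=2^{-km}a_k(z+sx,\xi/s)$ belongs to $S^0_{0,0}$ uniformly in $k$ and $z\in\R^d$. Since $T_{a_k}h(z+sx)=2^{km}T_b[h(z+s\,\cdot)](x)$, Lemma \ref{local} gives
\begin{equation}\label{localk}
A_s\big(|T_{a_k}h|^2\big)(z)\lesssim2^{2km}\,\big(\Psi_{\rho k}*|h|^2\big)(z),\qquad h\in\CS .
\end{equation}

For fixed $\xi$, the bounded function $x\mapsto e^{ix\cdot\xi}a_k(x,\xi)$ has Fourier support within distance $2^{k-2}$ of $\xi$, and it vanishes unless $2^{k-1}\le|\xi|\le2^{k+1}$. Thus the $\xi$-support of $a_k$ and the Fourier support of $T_{a_k}f$ both lie in the annulus $\{2^{k-2}\le|\xi|\le3\cdot2^k\}$.

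Because $\widehat\psi>0$ for $0<|\xi|<4\pi$, there is $\theta\in\CS$ with $\widehat\theta\,\widehat\psi=1$ on $\{1/8\le|\xi|\le4\}$. Then $\widehat{\theta_k}\widehat{\psi_k}=1$ on a neighbourhood of the annulus, and so
$$
T_{a_k}f=\psi_k*g_k,\qquad\text{where}\quad g_k:=\theta_k*T_{a_k}(\theta_k*\psi_k*f)\in L^\infty .
$$
The operator $A_s$ commutes with convolutions. Using \eqref{CS}, then \eqref{localk}, and then \eqref{CS} again, we obtain
$$
A_s\big(|g_k|^2\big)\lesssim2^{2km}\,|\theta_k|*\Psi_{\rho k}*|\theta_k|*|\psi_k*f|^2 .
$$
Finally $|\theta_k|*\Psi_{\rho k}\lesssim\Psi_{\rho k}$ by \eqref{Peetre}, and \eqref{localg} follows. \qed

\appendix

\section{The reverse Littlewood--Paley inequality}\label{app}

We begin with the dyadic version. Estimates of this kind, with finer logarithmic bumps in place of $M^2$, are due to Chang, Wilson and Wolff \cite{CWW} and Wilson \cite{Wi08}. For $V=M^2w$ the standard construction of principal cubes gives a direct proof.

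\begin{lemma}\label{dyadic}
Let $F=\sum_Qh_Q$ be a finite sum over dyadic subcubes of a cube $Q_0$. Suppose that each $h_Q$ vanishes outside $Q$, has integral zero, and is constant on each dyadic child of $Q$. Then
$$
\int|F|^2w\lesssim\sum_Q\|h_Q\|_2^2\max_{Q\subseteq P\subseteq Q_0}\avg VP ,
$$
where $P$ ranges over dyadic subcubes of $Q_0$.
\end{lemma}

\begin{proof}
We may assume that $\avg V{Q_0}<\infty$. The \emph{successors} of a cube $P$ are its maximal dyadic subcubes $P'$ with $\avg V{P'}>2\avg VP$. Let $G_P$ be the part of $P$ that they do not cover. By their disjointness, their maximality and Lebesgue's differentiation theorem, respectively,
\begin{equation}\label{stop}
|G_P|\ge\tfrac12|P|,\qquad\avg V{P'}\le2^{d+1}\avg VP,\qquad w\le V\le2\avg VP\ \text{ a.e. on }G_P .
\end{equation}
Let $\CP$ consist of $Q_0$, its successors, their successors, and so on. Below, $P$ and $R$ range over $\CP$. Put $N_P:=\sum_{R\subseteq P}\one_R$. The sets $G_R$ are disjoint, so for every $v\ge0$,
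\begin{equation}\label{packing}
\int N_P\,v=\sum_{R\subseteq P}|R|\avg vR\le2\sum_{R\subseteq P}\int_{G_R}Mv\le2\int_PMv .
\end{equation}
Taking $v=1$, we see that for almost every $x$ the cubes of $\CP$ containing $x$ form a finite chain. Along this chain, starting from the smallest cube, $N_P(x)$ takes the values $1,2,3,\dots$. Since $n^2\le2(1+\dots+n)$, it follows that $N_P^2\le2\sum_{R\subseteq P}N_R$. Two applications of \eqref{packing} now give
\begin{equation}\label{packing2}
\int N_P^2\,w\le4\sum_{R\subseteq P}\int_RMw=4\int N_P\,Mw\le8\int_PV .
\end{equation}

Let $F_P$ be the sum of those $h_Q$ for which $P$ is the smallest cube of $\CP$ containing $Q$. The Cauchy--Schwarz inequality along the chain gives
\begin{equation}\label{chain}
|F|^2=\Big|\sum_PF_P\Big|^2\le\Big(\sum_{n\ge1}n^{-2}\Big)\sum_P|F_P|^2N_P^2\qquad\text{a.e.}
\end{equation}
The function $F_P$ is constant on each successor $P'$ of $P$, because every $Q$ that occurs in $F_P$ and meets $P'$ strictly contains $P'$. On $P'$ we also have $N_P=1+N_{P'}\le2N_{P'}$, so \eqref{packing2} and \eqref{stop} yield $\int_{P'}N_P^2w\lesssim\avg VP|P'|$. On $G_P$ we have $N_P^2w=w\le2\avg VP$ almost everywhere. Hence
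$$
\int|F_P|^2N_P^2\,w\lesssim\avg VP\,\|F_P\|_2^2 .
$$
The lemma follows from this, \eqref{chain} and the orthogonality of the $h_Q$ in $L^2(dx)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reverse}]
For $t\in[0,1)^d$, let $E_k^t$ be the operator that replaces a function by its mean on each of the cubes $t+2^{-k}(j+[0,1)^d)$, $j\in\Z^d$. The set of $t$ for which two points $x$ and $y$ lie in the same such cube has measure $\tau(2^k(x-y))$. Hence $\int_{[0,1)^d}E_k^tg\,dt=\tau_k*g$, and
$$
\sum_k\psi_k*g_k=\int_{[0,1)^d}F^t\,dt,\qquad F^t:=\sum_k(E_{k+1}^t-E_k^t)g_k .
$$
By Jensen's inequality it suffices to bound $\int|F^t|^2w$ uniformly in $t$.

Fix $t$. For a cube $Q$ of side $2^{-k}$ in this grid, let $h_Q:=\one_Q(E_{k+1}^t-E_k^t)g_k$. This is an orthogonal projection of $g_k\one_Q$, so $\|h_Q\|_2^2\le\int_Q|g_k|^2$. Apply Lemma \ref{dyadic} to $F^t$ on each grid cube $Q_0$ of side $2^{-d}$. If $x\in Q\subseteq P\subseteq Q_0$, then $P\subseteq B(x,r)$ with $r=\diam P\in[2^{-k},1)$, and so $\avg VP\lesssim V_k(x)$. Summing over $Q_0$ gives $\int|F^t|^2w\lesssim\sum_k\int|g_k|^2V_k$.
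\end{proof}

\end{document}
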